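# Optimal sparse regression in polynomial time for predictors correlated through a network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse linear regression when the predictors form a Gaussian field on an unknown weighted graph with signed edges. Such designs can be arbitrarily ill conditioned, so the usual guarantees for the Lasso, the minimax concave penalty and sparse Laplacian shrinkage do not apply. We show that stepwise regression attains the rates of best subset selection on every such design, in polynomial time, if it may add two variables at once. With $s$ nonzero coefficients and $n\ge Cs\log p$ observations, its prediction error is at most $C\sigma^2s\log p/n$. It selects the true model once each relevant predictor has a conditional signal of variance $C\sigma^2\log p/n$. The constant $C$ is universal, and neither the graph, the sparsity nor the noise level needs to be known. The result allows hidden nodes and, with larger blocks, any fixed number of hidden factors. It also gives the optimal sample size for learning walk-summable Gaussian graphical models in polynomial time.

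## 1. Introduction

Much of high-dimensional regression rests on penalized least squares, with the Lasso [Tibshirani (1996)] and the minimax concave penalty [MCP, Zhang (2010)] as leading examples. Their guarantees assume that small groups of predictors are far from collinear, as in the sparse Riesz condition [SRC, Zhang and Huang (2008)] or the restricted eigenvalue condition [Bickel, Ritov and Tsybakov (2009)]. Predictors that interact through a network, such as genes in a pathway, often violate this assumption.

Several methods put the network into the penalty. Li and Li (2008) combined a graph Laplacian with the Lasso. Huang, Ma, Li and Zhang (2011) combined a signed Laplacian with the MCP and proved an oracle property for the resulting sparse Laplacian shrinkage (SLS) estimator. Their theorems need an eigenvalue condition on the Gram matrix plus the Laplacian, together with bounds on the bias that the Laplacian introduces. They leave open whether network structure, by itself, makes selection among strongly correlated predictors tractable.

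Without computational limits, collinearity does no harm to prediction. Best subset selection has error $O(\sigma^2s\log p/n)$ on every design [Raskutti, Wainwright and Yu (2011)], and it selects consistently under a margin condition [Guo, Zhu and Fan (2020); Zhang, Liu and Yang (2026)]. Its cost is of order $p^s$. Under a conjecture on low-degree polynomials, polynomial-time methods need nearly $s^2$ observations for some Gaussian designs [Buhai, Ding and Tiegel (2024); Kelner, Koehler, Meka and Rohatgi (2024)].

Efficient methods are known in several ill-conditioned cases. Kelner, Koehler, Meka and Rohatgi (2021, 2023, 2024) treat, respectively, known graphs of small treewidth, known covariances with few outlying eigenvalues, and covariances that are diagonal plus low rank. The last result uses order $s^2\log p$ observations. Chandrasekaran, Meka and Stavropoulos (2025) allow any design but require a random support. The closest work is Kelner, Koehler, Meka and Moitra (2020). It requires the predictors and the response to be *jointly* walk-summable, which restricts the coefficients, and its prediction bound for that class is of order $n^{-1/2}$. We know of no polynomial-time guarantee for arbitrary sparse coefficients on an arbitrary network.

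This paper gives one, at the optimal rate. Its contributions are as follows.

- First, we introduce a network Riesz condition. The SRC is the special case of a graph without edges. Every network satisfies the new condition with the same constants, whatever its degrees, weights, signs or treewidth.
- Second, we prove that under this condition all small local minimizers of the $\ell_0$-penalized criterion are statistically good, if a local move may add two variables or delete one.
- Third, we give a path algorithm that finds such a minimizer in polynomial time and tunes itself. Refitting on the selected model gives the oracle Laplacian shrinkage estimator, with no condition on the bias of the Laplacian.
- Fourth, we show that walk-summable graphical models with partial correlations at least $\rho$ can be learned in polynomial time from $O(\rho^{-2}\log p)$ observations, which is optimal.

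The algorithm descends from forward–backward greedy selection [Shalev-Shwartz, Srebro and Zhang (2010); Zhang (2011)] and local combinatorial search [Hazimeh and Mazumder (2020)]. Comparing a joint gain with the best small gain is the idea behind the submodularity ratio of Das and Kempe (2011). Kelner et al. (2020) already used the closure of diagonally dominant models under marginalization and conditioning. The new ingredients are two inequalities, Lemmas 1 and 2, which control additions and deletions without any eigenvalue bound. The trace identity behind Lemma 1 is a form of Foster's (1949) theorem on effective resistances.

Section 2 defines the estimator and Section 3 the class of designs. Section 4 states the main results. Section 5 applies them to learning the network, and Section 6 discusses limitations. All proofs are in the Appendix.

## 2. The block stepwise estimator

Consider the model
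$$y=X\beta^o+\varepsilon,\tag{2.1}$$
where $X$ has $n$ rows and columns $x_1,\dots,x_p$, with $p\ge2$. Let $S$ be the support of $\beta^o$, and let $s\ge1$ be an integer with $|S|\le s$. For $T\subseteq\{1,\dots,p\}$, let $P_T$ be the projection onto the span of $\{x_j:j\in T\}$. Put
$$r(T)=\|(I-P_T)y\|^2,\qquad M(T;\lambda)=r(T)+\lambda|T|.$$

Fix a block size $k$. The main case is $k=2$. We call $T$ **$\lambda$-stable** if
$$r(T)-r(T\cup B)\le 2k\lambda\quad\text{for all }|B|\le k,\tag{2.2}$$
$$r(T\setminus\{j\})-r(T)\ge\lambda\quad\text{for all }j\in T.\tag{2.3}$$
Every local minimizer of $M(\cdot;\lambda)$ with respect to these two kinds of moves is $\lambda$-stable. Given a number $\eta>0$, the algorithm is as follows.

1. Set $T=\emptyset$ and $\lambda=\|y\|^2$.
2. Halve $\lambda$. While $T$ is not $\lambda$-stable, delete a variable that violates (2.3) or, if there is none, add a block that violates (2.2).
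3. If $\lambda\le\eta\,r(T)$, stop and return $\hat S=T$. Otherwise go to step 2.

One move costs $O(np^2+k^3p^k)$ arithmetic operations. Let $\hat\beta_T$ be the least squares estimator on $T$, and put $\hat\beta=\hat\beta_{\hat S}$.

One may instead refit with a Laplacian $L$, by minimizing $\|y-Xb\|^2/(2n)+\lambda_2b'Lb/2$ over $b$ supported on $\hat S$. When $\hat S=S$, this is exactly the oracle Laplacian shrinkage estimator of Huang et al. (2011), for every $L$ and $\lambda_2\ge 0$.

## 3. Network designs

Let $\mathcal F_k$ be the set of finite sums $\sum_\ell q_\ell q_\ell'$ in which each vector $q_\ell$ has at most $k$ nonzero entries. These are the matrices of factor width at most $k$ [Boman, Chen, Parekh and Toledo (2005)].

A **network precision matrix** is a positive definite member of $\mathcal F_2$. The basic example is a signed Laplacian plus a nonnegative diagonal,
$$u'\Theta u=\sum_{j<l}|a_{jl}|\{u_j-\operatorname{sgn}(a_{jl})u_l\}^2+\sum_jm_ju_j^2,$$
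with arbitrary weights $a_{jl}$. Rescaling the variables preserves the class. It coincides with the class of walk-summable models, which contains all Gaussian models with nonnegative partial correlations and all Gaussian tree models [Malioutov, Johnson and Willsky (2006)].

A **network covariance** is a principal submatrix of the inverse of a network precision matrix. Any number of nodes may therefore be hidden. This covers latent trees, nested clusters of nearly identical predictors, and independent measurement error, which amounts to attaching a leaf to each node.

**Definition.** A positive semidefinite $p\times p$ matrix $G$ satisfies the network Riesz condition $\mathrm{NRC}(d,k,\kappa)$ if, for every $W$ with $|W|\le d$, the principal submatrix $G_W$ is invertible and
$$Q\preceq G_W^{-1}\preceq\kappa Q\quad\text{for some }Q\in\mathcal F_k.\tag{3.1}$$

The SRC with spectrum bounds $c_*$ and $c^*$ implies $\mathrm{NRC}(d,1,c^*/c_*)$.

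**Proposition 1.**

(i) *Let $\Gamma$ be a network covariance and $U$ any $p\times h$ matrix, $h\ge0$. Then $\Gamma+UU'$ satisfies $\mathrm{NRC}(d,2h+2,1)$ for every $d$.*

(ii) *Suppose that $\Sigma$ satisfies $\mathrm{NRC}(d,k,\kappa)$ and that $c_1\Sigma_W\preceq G_W\preceq c_2\Sigma_W$ for all $|W|\le d$, where $c_1>0$. Then $G$ satisfies $\mathrm{NRC}(d,k,\kappa c_2/c_1)$.*

The columns of $U$ represent hidden factors, such as batch effects, with arbitrary loadings. Part (ii) shows that the network model need only hold up to a constant factor on sparse vectors.

**Example 3.1.** Two standardized predictors with correlation $1-t$ form a network with one edge. Take $\beta^o=(1,-1)'/\sqrt{2t}$. The signal has variance one, but either predictor alone explains only $t/2$ of it. Moreover $\|\beta^o\|_1=\sqrt{2/t}$, and a Laplacian edge of weight $a>0$ charges $\beta^o$ the amount $2a/t$. As $t\to0$, single-variable moves cannot see the signal and both penalties suppress it. One pair move captures all of it.

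**Example 3.2.** Take a bounded-degree expander with a perfect matching. Give the matching edges weight $w$ and the other edges weight one, and set all $m_j=1$. The treewidth is of order $p$, and $p/2$ eigenvalues of the correlation matrix tend to zero as $w\to\infty$. Yet $\mathrm{NRC}(d,2,1)$ holds for every $w$.

## 4. Oracle properties

Fix $\delta\in(0,1/2]$. We first treat a deterministic design under two conditions.

**Condition (A).** $\mathrm P(u'\varepsilon>\sigma t)\le e^{-t^2/2}$ for all unit vectors $u$ and all $t>0$.

**Condition (B).** $X'X$ satisfies $\mathrm{NRC}(d,k,\kappa)$ with $d\ge20K^2s$, where $K=k\kappa$.

Put $\nu_0=8\log(15p/\delta)$ and $\nu=\nu_0\sigma^2$. Define
$$\Delta=\min_{T\not\supseteq S,\ |T\cup S|\le d}\frac{\|(I-P_T)X\beta^o\|^2}{|S\setminus T|},\qquad v_j=\min_{A\not\ni j,\ |A|<d}\|(I-P_A)x_j\|^2,$$
with $\Delta=\infty$ if $S$ is empty. Up to normalization, $\Delta$ is the identifiability margin of Guo, Zhu and Fan (2020), taken over somewhat larger competing models.

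### 4.1. Stable models

**Theorem 1.** *Under Conditions (A) and (B), there is an event $E$ of probability at least $1-\delta$ on which the following holds. For every $\lambda\ge4K\nu$ and every $\lambda$-stable $T$ with $|T\cup S|\le d$,*
$$|T\setminus S|\le10K^2|S\setminus T|,\tag{4.1}$$
$$\|(I-P_T)X\beta^o\|^2\le10K\lambda|S\setminus T|,\tag{4.2}$$
$$\|X(\hat\beta_T-\beta^o)\|^2\le19K\lambda s.\tag{4.3}$$
*If also $\Delta>10K\lambda$, then $T=S$ and $\operatorname{sgn}(\hat\beta_T)=\operatorname{sgn}(\beta^o)$. This last condition holds whenever $(\beta_j^o)^2v_j>10K^2\lambda$ for all $j\in S$.*

Bounds (4.1)–(4.3) place no condition on the size of the coefficients. In particular, false selections can never outnumber missed variables by more than a constant factor.

### 4.2. The solution path

Theorem 1 concerns stable models of moderate size. The algorithm stays within this range.

**Theorem 2.** *Under Conditions (A) and (B), the following holds on $E$. Every pass through step 2 at a level $\lambda\ge4K\nu$ ends after at most $38K^2s$ moves, at a $\lambda$-stable model $T$ with $|T\cup S|\le d$.*

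### 4.3. Gaussian designs

Now let the rows of $X$ be independent copies of $\xi\sim N(0,\Sigma)$, and let $\varepsilon\sim N(0,\sigma^2I)$ be independent of $X$, with $\sigma>0$.

**Theorem 3.** *Let $K=2k\kappa$ and $d=\lceil20K^2s\rceil$, and suppose that $\Sigma$ satisfies $\mathrm{NRC}(d,k,\kappa)$. Run the algorithm with $\eta=32K\nu_0/n$. There is a universal constant $C$ such that, if*
$$n\ge CK^2s\log(p/\delta),$$
*then the following statements hold together with probability at least $1-3\delta$.*

(i) *The algorithm stops after at most $38K^2s\log_2(\|y\|^2/\sigma^2)$ moves.*

(ii) *The prediction error satisfies*
$$(\hat\beta-\beta^o)'\Sigma(\hat\beta-\beta^o)\le CK^2\,\frac{\sigma^2s\log(p/\delta)}n.$$

(iii) *Let $\omega_j=\min\{\operatorname{Var}(\xi_j\mid\xi_A):j\notin A,\ |A|<d\}$. If*
$$\min_{j\in S}(\beta_j^o)^2\omega_j\ge CK^3\,\frac{\sigma^2\log(p/\delta)}n,$$
*then $\hat S=S$ and $\operatorname{sgn}(\hat\beta)=\operatorname{sgn}(\beta^o)$.*

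*In particular, the theorem holds for every network covariance with $k=2$ and $K=4$. With $h$ hidden factors it holds with $k=2h+2$ and $K=4h+4$.*

For a network covariance the algorithm uses only $X$, $y$ and $\delta$. The bounds in (ii) and (iii) have the same order as for independent predictors. In that case, for $s\le p^{1-c}$, no method can improve them by more than a constant [Raskutti, Wainwright and Yu (2011); Wainwright (2009)]. Thus the minimax rates over all networks are attained in polynomial time.

The graph enters only through $\omega_j\ge1/\Theta_{jj}$. For a Laplacian model, $\Theta_{jj}$ is the weighted degree of node $j$ plus $m_j$.

For fixed $h$, the sample size is linear in $s$, whereas the bound of Kelner et al. (2024) for factor models without a network is quadratic. Their running time, unlike ours, is polynomial in $h$.

## 5. Learning the network

Huang et al. (2011) built their graph from marginal correlations. Theorem 3 allows the conditional dependence graph to be recovered exactly, by regressing each variable on the others.

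**Corollary 1.** *Let $\Theta$ be a $p\times p$ network precision matrix, $p\ge3$. Suppose that $|\Theta_{ij}|\ge\rho(\Theta_{ii}\Theta_{jj})^{1/2}$ whenever $\Theta_{ij}\ne0$. There is a universal constant $C$ such that $n\ge C\rho^{-2}\log(p/\delta)$ observations from $N(0,\Theta^{-1})$ suffice for $p$ runs of the algorithm, with $k=2$, to recover the signed graph with probability at least $1-\delta$.*

The order $\rho^{-2}\log p$ is necessary [Wang, Wainwright and Ramchandran (2010)]. For maximum degree $D$, the polynomial-time method of Kelner et al. (2020) uses order $D\rho^{-4}\log p$ observations on this class. The exhaustive search of Misra, Vuffray and Lokhov (2020), which applies to all Gaussian models, uses order $D\rho^{-2}\log p$.

## 6. Discussion

Network dependence among predictors, however strong, creates no gap between statistical and computational rates. It can be exploited without estimating the graph and without assuming that the coefficients are smooth on it.

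Our results do not cover every covariance, and some restriction appears to be necessary. The hard instances of Buhai, Ding and Tiegel (2024) and Kelner et al. (2024) subtract a single sparse rank-one matrix from the identity. Under their conjecture, Theorem 3 fails for such designs. By contrast, Proposition 1 allows any fixed number of rank-one matrices to be added.

We have not optimized the constants or examined finite-sample behavior numerically. Two questions remain open. One is whether the running time can be made polynomial in $h$ while the sample size stays linear in $s$. The other is the extension to generalized linear and Cox models.

## Appendix

**Proof of Proposition 1.** Let $A$ be an $m\times h$ matrix of rank $h$, and let $\ell\in\mathbb R^m$. The Gram determinant formula for a distance and the Cauchy–Binet formula give
$$\min_z\|\ell-Az\|^2=\frac{\det([A,\ell]'[A,\ell])}{\det(A'A)}=\sum_{|I|=h+1}\frac{\det([A,\ell]_I)^2}{\det(A'A)},\tag{A.1}$$
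where $I$ ranges over sets of rows. Each determinant in the sum is a linear combination of $h+1$ entries of $\ell$.

We first show that marginalization preserves $\mathcal F_2$. Removing one coordinate $z$ replaces the quadratic form of the precision matrix by its minimum over $z$. Write this form as a sum of squares of linear forms, each in at most two variables. The squares that involve $z$ are $(\ell_i(u)-a_iz)^2$, where $\ell_i$ involves at most one variable. By (A.1) with $h=1$, the minimum of their sum is again a sum of squares in at most two variables each. The other squares are unchanged. By induction, $\Gamma_W^{-1}\in\mathcal F_2$ for every $W$.

Write $\Gamma_W^{-1}=\sum_iq_iq_i'$, and let $U_W$ consist of the rows of $U$ in $W$. Then
$$u'(\Gamma_W+U_WU_W')^{-1}u=\min_z\Big\{\sum_i(q_i'u-q_i'U_Wz)^2+\|z\|^2\Big\}.$$
The right side has the form (A.1), and each entry of $\ell$ involves at most two coordinates of $u$. It is therefore a sum of squares in at most $2h+2$ coordinates each. This proves (i).

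For (ii), invert the inequalities and replace $Q$ by $Q/c_2$. $\square$

In Lemmas 1 and 2, $X'X$ satisfies $\mathrm{NRC}(d,k,\kappa)$ and $K=k\kappa$. The sets $T$ and $S$ are arbitrary subject to $|T\cup S|\le d$. We write
$$W=T\cup S,\qquad F=T\setminus S,\qquad J=S\setminus T,\qquad \Omega=(X_W'X_W)^{-1},$$
and we let $Q$ be as in (3.1).

**Lemma 1.** *Let $g=\max_{B\subseteq J,\,|B|\le k}\{r(T)-r(T\cup B)\}$. Then $r(T)-r(W)\le\kappa|J|g$.*

**Proof.** We may assume $J\ne\emptyset$. Put $H=X_J'(I-P_T)X_J$ and $u=X_J'(I-P_T)y$. Then $r(T)-r(W)=u'H^{-1}u$. By block inversion, $H^{-1}=\Omega_{JJ}$. Hence
$$Q_{JJ}\preceq H^{-1}\preceq\kappa Q_{JJ},\qquad Q_{JJ}=\sum_\ell q_\ell q_\ell',$$
where each $q_\ell$ is supported on a set $B_\ell\subseteq J$ of size at most $k$.

The vector $z_\ell=(I-P_T)X_Jq_\ell$ lies in the range of $P_{T\cup B_\ell}-P_T$. It satisfies $z_\ell'y=q_\ell'u$ and $\|z_\ell\|^2=q_\ell'Hq_\ell$. By Cauchy–Schwarz, $(q_\ell'u)^2\le g\,q_\ell'Hq_\ell$. Therefore
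$$u'H^{-1}u\le\kappa\sum_\ell(q_\ell'u)^2\le\kappa g\operatorname{tr}(HQ_{JJ})\le\kappa g\operatorname{tr}(HH^{-1})=\kappa g|J|.\qquad\square$$

**Lemma 2.** (i) *For every $b$ supported on $W$, $\ \sum_{j\in W}b_j^2/\Omega_{jj}\le K\|Xb\|^2$.*

(ii) *If $T$ satisfies (2.3), then $\lambda|F|\le K\lambda|J|+K\|(P_T-P_S)y\|^2$.*

**Proof.** If $q$ has at most $k$ nonzero entries, then $qq'\preceq k\operatorname{diag}(qq')$ by Cauchy–Schwarz. So
$$\Omega\preceq\kappa Q\preceq K\operatorname{diag}(Q)\preceq K\operatorname{diag}(\Omega).\tag{A.2}$$
Inverting (A.2) gives (i).

For (ii), we may assume $T\ne\emptyset$. Let $N=\Omega_{TJ}\Omega_{JJ}^{-1}\Omega_{JT}$, with $N=0$ if $J$ is empty. Then $(X_T'X_T)^{-1}=\Omega_{TT}-N$. Also $0\preceq N\preceq\Omega_{TT}$, and $N$ has rank at most $|J|$. Put $\pi_j=N_{jj}/\Omega_{jj}\in[0,1)$. By (A.2),
$$\sum_{j\in T}\pi_j=\operatorname{tr}\{\operatorname{diag}(\Omega_{TT})^{-1}N\}\le K\operatorname{tr}(\Omega_{TT}^{-1}N)\le K|J|.$$

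The increase in $r$ from deleting $j\in T$ is
$$\frac{\hat\beta_{T,j}^2}{\{(X_T'X_T)^{-1}\}_{jj}}=\frac{\hat\beta_{T,j}^2}{(1-\pi_j)\Omega_{jj}}.$$
So (2.3) gives $\lambda(1-\pi_j)\le\hat\beta_{T,j}^2/\Omega_{jj}$. The vector $b=\hat\beta_T-\hat\beta_S$ agrees with $\hat\beta_T$ on $F$, and $Xb=(P_T-P_S)y$. Summing over $j\in F$ and using (i),
$$\lambda(|F|-K|J|)\le\sum_{j\in F}b_j^2/\Omega_{jj}\le K\|(P_T-P_S)y\|^2.\qquad\square$$

From now on $S$ is the true support.

**Lemma 3.** *Under Condition (A), with probability at least $1-\delta$, every $T\subseteq\{1,\dots,p\}$ satisfies*
$$\|(P_{T\cup S}-P_S)\varepsilon\|^2\le\nu|T\setminus S|,\qquad\|(P_{T\cup S}-P_T)\varepsilon\|^2\le\nu|T\triangle S|.\tag{A.3}$$

**Proof.** The unit sphere of a space of dimension at most $m$ has a $1/2$-net of at most $5^m$ points. So a projection $P$ of rank at most $m$ satisfies
$$\mathrm P(\|P\varepsilon\|^2>\nu m)\le5^me^{-\nu m/(8\sigma^2)}=\{\delta/(3p)\}^m.$$
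The first projection in (A.3) is determined by $T\setminus S$ and has rank at most $|T\setminus S|$. The second is determined by $T\triangle S$ and has rank at most $|T\triangle S|$. There are at most $p^m$ sets of size $m$. The failure probability is thus at most $2\sum_{m\ge1}(\delta/3)^m\le\delta$. $\square$

**Proof of Theorem 1.** Let $E$ be the event in Lemma 3. By Lemma 1 and (2.2),
$$\|(P_W-P_T)y\|^2=r(T)-r(W)\le2K\lambda|J|.\tag{A.4}$$
Since $(P_W-P_S)X\beta^o=0$, (A.3) gives $\|(P_W-P_S)y\|^2\le\nu|F|$. Hence
$$\|(P_T-P_S)y\|^2\le4K\lambda|J|+2\nu|F|.\tag{A.5}$$
Insert (A.5) into Lemma 2(ii). Using $K\ge1$ and $2K\nu\le\lambda/2$,
$$\lambda|F|\le5K^2\lambda|J|+\lambda|F|/2,$$
which is (4.1).

Next, $(I-P_T)X\beta^o=(P_W-P_T)(y-\varepsilon)$. By (A.3), (A.4) and (4.1), its squared norm is at most
$$4K\lambda|J|+2\nu(|F|+|J|)\le(4K\lambda+22K^2\nu)|J|\le10K\lambda|J|.$$
This is (4.2).

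By (A.5) and (4.1), $\|(P_T-P_S)y\|^2\le9K\lambda|J|$. Applying (A.3) to the empty set gives $\|P_S\varepsilon\|^2\le\nu s$. Since $X(\hat\beta_T-\beta^o)=(P_T-P_S)y+P_S\varepsilon$, its squared norm is at most $18K\lambda s+2\nu s\le19K\lambda s$. This is (4.3).

Suppose that $\Delta>10K\lambda$. Then (4.2) forces $J=\emptyset$, and (4.1) forces $F=\emptyset$. For $j\in S$, put $g_j=\|(I-P_{S\setminus\{j\}})x_j\|^2$. By (A.3) and the definition of $\Delta$,
$$(\hat\beta_{S,j}-\beta_j^o)^2g_j=\|(P_S-P_{S\setminus\{j\}})\varepsilon\|^2\le\nu<\Delta\le(\beta_j^o)^2g_j.$$
So the signs agree.

Finally, take any $T$ in the definition of $\Delta$. Then $(I-P_T)X\beta^o=Xb$ for some $b$ supported on $W$ with $b_J=\beta^o_J$. Also $1/\Omega_{jj}=\|(I-P_{W\setminus\{j\}})x_j\|^2\ge v_j$. Lemma 2(i) gives $\|Xb\|^2\ge K^{-1}\sum_{j\in J}(\beta_j^o)^2v_j$. Hence $\Delta\ge K^{-1}\min_{j\in S}(\beta_j^o)^2v_j$. $\square$

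**Proof of Theorem 2.** We use induction on the passes. Suppose that the pass at level $\lambda\ge4K\nu$ starts from a $2\lambda$-stable model $T_0$ with $|T_0\cup S|\le d$. This holds for the first pass, because the empty set is $\|y\|^2$-stable.

Applying (4.1) and (A.4) at level $2\lambda$ gives $|T_0|\le10K^2s$ and $r(T_0)\le r(S)+4K\lambda s$. Therefore
$$M(T_0;\lambda)\le r(S)+14K^2\lambda s.$$
For every $T$, of any size, (A.3) gives
$$r(T)\ge r(T\cup S)\ge r(S)-\nu|T\setminus S|.\tag{A.6}$$
Since $\nu\le\lambda/4$, it follows that $M(T;\lambda)\ge r(S)+3\lambda|T|/4$.

Each deletion decreases $M(\cdot;\lambda)$, and each addition decreases it by more than $k\lambda$. So every model visited has $|T|\le19K^2s$, and hence $|T\cup S|\le d$. There are at most $14K^2s/k$ additions. They add at most $14K^2s$ variables, so there are at most $24K^2s$ deletions. The pass therefore ends, at a $\lambda$-stable model, within $38K^2s$ moves. $\square$

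**Proof of Theorem 3.** The singular values of an $n\times m$ standard Gaussian matrix, $m\le n$, lie within $\sqrt m+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ [Davidson and Szarek (2001)]. Apply this to $X_W\Sigma_W^{-1/2}$ for each of the at most $p^d$ sets $W$ of size $\min(d,p)$, with $t^2=2d\log p+2\log(2/\delta)$. For large $C$ we have $\sqrt d+t\le\sqrt n/7$. So, with probability at least $1-\delta$,
$$\tfrac23n\Sigma_W\preceq X_W'X_W\preceq\tfrac43n\Sigma_W\quad\text{for all }|W|\le d.\tag{A.7}$$
By Proposition 1(ii), $X'X$ then satisfies $\mathrm{NRC}(d,k,2\kappa)$. This is Condition (B) with the stated $K$.

Condition on such an $X$. The event $E$ has probability at least $1-\delta$. The variable $r(S)/\sigma^2$ is chi-square with $n-|S|$ degrees of freedom, so for large $C$ the event
$$n\sigma^2/2\le r(S)\le2n\sigma^2$$
also has probability at least $1-\delta$. We work on both events, and take $C$ so large that $n\ge128K^2\nu_0s$.

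The first level is $\|y\|^2/2\ge r(S)/2\ge4K\nu$. Consider the end of any pass at a level $\lambda\ge4K\nu$. By Theorem 2, (4.1), (A.4) and (A.6),
$$n\sigma^2/4\le r(S)-10K^2\nu s\le r(T)\le2n\sigma^2+2K\lambda s.$$
If the algorithm continues, then $\lambda>\eta n\sigma^2/4=8K\nu$, so the next level is also at least $4K\nu$. Thus all levels are at least $4K\nu\ge\sigma^2$, and (i) follows from Theorem 2.

At the final level,
$$\lambda\le\eta(2n\sigma^2+2K\lambda s)\le64K\nu+\lambda/2,$$
so $\lambda\le128K\nu$. The vector $\hat\beta-\beta^o$ has at most $d$ nonzero entries, so (4.3) and (A.7) give (ii). Also (A.7) implies $v_j\ge\frac23n\omega_j$, and (iii) follows from the last part of Theorem 1.

The statements about networks follow from Proposition 1(i). $\square$

**Proof of Corollary 1.** Let $I-R$ be the matrix $\Theta$ rescaled to have unit diagonal. Since $\Theta\in\mathcal F_2$, we have $0\prec I-R\preceq2I$, so $\|R\|\le1$. Each row of $R$ therefore has norm at most one, and every node has at most $\rho^{-2}$ neighbors.

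Regress coordinate $i$ on the others. The predictors have a network covariance. The error is Gaussian and independent of them, with variance $\sigma^2=1/\Theta_{ii}$. The coefficients are $\beta_j^o=-\Theta_{ij}/\Theta_{ii}$. Since $\omega_j\ge1/\Theta_{jj}$, each neighbor $j$ satisfies
$$(\beta_j^o)^2\omega_j/\sigma^2\ge\Theta_{ij}^2/(\Theta_{ii}\Theta_{jj})\ge\rho^2.$$
Apply Theorem 3 with $K=4$, $s=\lceil\rho^{-2}\rceil$ and $\delta/(3p)$ in place of $\delta$, and take a union bound over $i$. $\square$
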